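\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\St}{St}

\begin{document}

\title[Plane arc continua that need $n+1$ legs]{Plane arc continua that need $n+1$ legs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoehn and Maldonado-Garcia proved that for each $n\ge3$ there is an indecomposable plane continuum which is simple $(n+1)$-od-like but not simple $n$-od-like, and whose nondegenerate proper subcontinua are arcs. We give a short proof. A new bonding map lets us replace their combinatorial theory of covers by one lifting argument. The proof excludes every tree with at most $n$ endpoints, not only the simple $n$-od.
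\end{abstract}

\maketitle

\section{Introduction}

A \emph{continuum} is a nonempty compact connected metric space. It is \emph{indecomposable} if it is not the union of two proper subcontinua, and it is an \emph{arc continuum} if all its nondegenerate proper subcontinua are arcs. A \emph{simple $n$-od} is a union of $n$ arcs that share an endpoint and are otherwise disjoint. Trees are finite, and a \emph{cover} is a finite cover by nonempty open sets. The \emph{nerve} of a cover is the graph whose vertices are its members, two being adjacent when they intersect. For a tree $S$, a continuum is \emph{$S$-like} if it has covers of arbitrarily small mesh whose nerves are homeomorphic to subcontinua of $S$.

\begin{theorem}\label{main}
For every $n\ge2$ there is a continuum $X$ such that:
\begin{enumerate}
\item[(a)] $X$ is simple $(n+1)$-od-like;
\item[(b)] no cover of $X$ of sufficiently small mesh has as its nerve a tree with at most $n$ endpoints; in particular, $X$ is not simple $n$-od-like;
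\item[(c)] $X$ is an indecomposable arc continuum;
\item[(d)] $X$ embeds in the plane.
\end{enumerate}
\end{theorem}

\subsection*{Previous results}
Ingram \cite{I} constructed a simple triod-like plane arc continuum that is not arc-like. Minc \cite{M} constructed a simple $4$-od-like arc continuum that is not simple triod-like. Kennaugh \cite{K} extended Minc's method to all $n$, and asked for planar examples, as had Lewis \cite[Question~26]{L}. Hoehn and Maldonado-Garcia \cite[Theorem~7.1]{HM} answered this question: they proved Theorem~\ref{main} for $n\ge3$, with (b) restricted to simple $n$-ods. Theirs is the only earlier proof of the planar theorem that I know. It converts covers into combinatorial $n$-od covers, classifies how certain paths can cross the branch point of the nerve, and synchronizes these paths through two inductions with several cases each \cite[Sections~4--7]{HM}.

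\subsection*{What is new}
The example, the proof of (b), and the extension of (b) to all trees with at most $n$ endpoints are new. Our continuum is an inverse limit of copies of an $(n+1)$-od with legs of lengths $1,2,\dots,n+1$. The unequal lengths allow a bonding map for which a point is nearly determined by its image together with one real winding coordinate (Lemma~\ref{recover}). A cover with too few endpoints controls that coordinate (Lemma~\ref{lift}). These two lemmas replace all the combinatorial analysis just described. No result of \cite{HM}, \cite{K} or \cite{M} is used. Beyond general topology we need only the classical Schoenflies theorem for simple $m$-ods, and only for (d).

Several ideas are borrowed. Winding around the branch point with excursions of different depths goes back to Ingram \cite{I} and is used for all $n$ in \cite{HM}. The count that produces a missing colour in Lemma~\ref{lift} is a version of \cite[Lemma~5.7]{HM}. Induction through the bonding maps one at a time is also the strategy of \cite{M,K,HM}. The proof of (c) follows the usual pattern, as in \cite{I,HM}, and the last step of (d) is a Baire category version of the Anderson--Choquet argument \cite{AC}.

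\section{The example}

Fix $n\ge2$, and put $m=n+1$ and $\zeta=e^{2\pi i/m}$. Let $T\subset\C$ be the simple $m$-od with legs
\[
L_j=\{t\zeta^j:0\le t\le j+1\},\qquad j=0,\dots,n.
\]
The \emph{vertices} of $T$ are its points of integer modulus. They cut $T$ into closed \emph{edges} of length $1$. The \emph{tips} are the points $(j+1)\zeta^j$. For a vertex $v$, the open star $\St(v)$ is the set of points at distance less than $1$ from $v$, measured along $T$. A subset of $T$ is \emph{small} if it lies in some $\St(v)$.

Define $w:\R\to T$ by
\[
w(k)=\zeta^k,\qquad w(k+\tfrac12)=0\qquad(k\in\Z),
\]
with $w$ affine between consecutive points of $\frac12\Z$. This path has period $m$, and tours the $m$ edges at $0$. For $z=t\zeta^j\in L_j$ put
\[
(h(z),r(z))=
\begin{cases}
(2(j+1)t,\ 1) & \text{if } j<n,\ 0\le t\le\frac12,\\
(j+1,\ 2t) & \text{if } j<n,\ \frac12\le t\le1,\\
(j+1,\ t+1) & \text{if } j<n,\ 1\le t\le j+1,\\
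(2mt,\ 1) & \text{if } j=n.
\end{cases}
\]
The functions $h\ge0$ and $r\ge1$ are continuous on $T$. The bonding map is
\[
f:T\to T,\qquad f(z)=r(z)\,w(h(z)).
\]
In words: for $j<n$, the image of $L_j$ follows the tour until it enters $L_{j+1}$, and then runs out to the tip of $L_{j+1}$. The image of each edge of $L_n$ makes the full tour twice.

We record three properties of $f$.

\begin{enumerate}
\item[(F1)] \emph{The map $f$ sends vertices to vertices and tips to tips, and $f^m$ sends every vertex to a tip.} Indeed, $f(s\zeta^j)=(s+1)\zeta^{j+1}$ for $s\ge1$ and $j<n$, and every vertex of $L_n$, including $0$, goes to the tip $1$ of $L_0$.

\item[(F2)] \emph{The preimage $P$ of the vertex set is finite and contains all vertices. It cuts $T$ into closed arcs, called pieces, each of which $f$ maps homeomorphically onto an edge.} This is immediate from the formulas.

\item[(F3)] \emph{The map $f$ is onto, and $f^{2m}(e)=T$ for every edge $e$.} To see this, let $B_s=\{z\in T:|z|\le s\}$. For $j<n$, the image of each edge of $L_j$ contains an edge of $L_{j+1}$. The image of each edge of $L_n$ is $B_1$. Finally, $f(B_s)\supset B_{s+1}$ for integers $s\ge1$, and $B_m=T$.
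\end{enumerate}

Our continuum is the inverse limit
\[
X=\{(z_0,z_1,\dots): z_k\in T,\ f(z_{k+1})=z_k\text{ for all }k\},
\]
with the metric $d((z_k),(z'_k))=\sum_k2^{-k}|z_k-z'_k|$. The coordinate projections $\pi_k:X\to T$ are onto, and the diameters of their fibres tend uniformly to $0$. Taking $k$ large and pulling back a sufficiently fine cover of $T$ whose nerve is a simple $m$-od, we get an arbitrarily fine cover of $X$ with the same nerve. This proves (a).

\section{Fine tree covers have more than $n$ endpoints}

\begin{lemma}\label{lift}
Let $Y$ be a connected space, let $g:Y\to\R$ be continuous, and let $\cU$ be a cover of $Y$ whose nerve is a tree with at most $n$ endpoints. Call $U\in\cU$ \emph{blank} if $g(U)\cap\Z=\emptyset$. Suppose that every other $U\in\cU$ has a \emph{colour} $j\in\{0,\dots,n\}$, meaning that
\[
g(U)\subset(j-\tfrac12,\,j+\tfrac12)+m\Z .
\]
Then $|g(y)-g(y')|<m$ whenever $y,y'\in U\in\cU$.
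\end{lemma}

\begin{proof}
We assign to each $U$ an open interval $I_U$ of length at most $m$ such that $g(U)\subset I_U+m\Z$. If $U$ has colour $j$, take $I_U=(j-\frac12,j+\frac12)$.

Now let $K$ be a component of the subgraph of the nerve spanned by the blank sets. Its neighbours outside $K$ are coloured. They lie in distinct components of the nerve with $K$ deleted, and each such component contains an endpoint of the nerve. So $K$ has at most $n$ neighbours, and some colour $c\in\{0,\dots,n\}$ is missing among them. Take $I_U=(c,c+m)$ for every $U$ in $K$.

Suppose $U$ and $U'$ intersect. If both are blank or both are coloured, then $I_U=I_{U'}$. Otherwise, by the choice of $c$, the shorter interval has a translate by a multiple of $m$ inside the longer one. Since the nerve is a tree, we can work outwards from a root and translate each $I_U$ by a multiple of $m$ so that
\begin{equation}\label{nested}
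I_U\subset I_{U'}\ \text{ or }\ I_{U'}\subset I_U
\qquad\text{whenever }U\cap U'\ne\emptyset .
\end{equation}

For $y\in U$ there is a unique integer $\nu(y)$ with $g(y)-m\nu(y)\in I_U$. By \eqref{nested} it does not depend on $U$. It is locally constant because $U$ and $I_U$ are open, so it is constant on $Y$. Thus each $g(U)$ lies in a single translate of $I_U$.
\end{proof}

\begin{lemma}\label{recover}
Let $A\subset T$ be nonempty. If $f(A)$ is small and $|h(a)-h(a')|<m$ for all $a,a'\in A$, then $A$ is small.
\end{lemma}

\begin{proof}
Say $f(A)\subset\St(s\zeta^j)$. If $s\ge2$, then $|f|>1$ on $A$. So only the second and third lines in the definition of $(h,r)$ apply, and they give $A\subset\St((s-1)\zeta^{j-1})$.

Now let $s\le1$. Then $|f|<2$ on $A$, so $A\setminus L_n\subset\St(0)$. Recall that $h(z)=2m|z|$ on $L_n$, and that $h\le n$ on the other legs. If $A\not\subset L_n$, it follows that $h<2m$ on $A$, so $A\cap L_n\subset\St(0)$ as well. If $A\subset L_n$, then any two points of $A$ are less than $\frac12$ apart, so $A\subset\St(v)$ for a vertex $v$ nearest to one of them.
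\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $\cU$ be a cover of $X$ whose mesh is less than a Lebesgue number of the cover by the sets $\pi_0^{-1}(\St(v))$. Suppose its nerve is a tree with at most $n$ endpoints. We claim that
\begin{equation}\label{allsmall}
\pi_k(U)\text{ is small for all }U\in\cU\text{ and all }k\ge0.
\end{equation}
This holds for $k=0$. Assume it for $k$, and put $g=h\circ\pi_{k+1}$, so that
\[
\pi_k(y)=r(\pi_{k+1}(y))\,w(g(y)).
\]
If $\pi_k(U)\subset\St(0)$, then $|w\circ g|<1$ on $U$, so $g(U)\cap\Z=\emptyset$. Otherwise $\pi_k(U)\subset L_j\setminus\{0\}$ for some $j$, so $g(U)\subset(j-\frac12,j+\frac12)+m\Z$. Hence Lemma~\ref{lift} applies to $g$. Lemma~\ref{recover}, with $A=\pi_{k+1}(U)$, then shows that each $\pi_{k+1}(U)$ is small. This proves \eqref{allsmall}.

Take any $U\in\cU$. Being open and nonempty, it contains a fibre $\pi_k^{-1}(z)$ for some $k$ and some $z\in T$. Then $\pi_{k+2m}(U)$ contains $(f^{2m})^{-1}(z)$, which meets every edge of $T$ by (F3). But no star meets both the edge $L_0$ and the outermost edge of $L_n$. This contradicts \eqref{allsmall}.
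\end{proof}

\section{Proper subcontinua}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Let $Y$ be a proper subcontinuum of $X$, and put $Y_k=\pi_k(Y)$. Then $f(Y_{k+1})=Y_k$, and $Y$ is the inverse limit of the $Y_k$, so some $Y_k$ differs from $T$. By (F2) and (F3), $f^{2m+1}$ maps every piece onto $T$. Hence for all large $k$ the connected set $Y_k$ contains no piece, and therefore contains at most one point of $P$.

If infinitely many $Y_k$ meet $P$, then every $Y_k$ contains a tip, by (F1). So in any case, for all large $k$, the set $Y_k\cap P$ is empty or consists of one tip. Thus $Y_k$ lies in a single piece, on which $f$ is injective. It follows that for large $k$ the projection $\pi_k$ maps $Y$ homeomorphically onto $Y_k$, which is an arc or a point.

Since $T$ is not the union of two pieces, it also follows that $X$ is not the union of two proper subcontinua.
\end{proof}

\section{Embedding in the plane}

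We use the following classical form of the Schoenflies theorem, a special case of the extension theorem of Adkisson and MacLane \cite{AM}: \emph{if $T\subset\C$ is a simple $m$-od, then an embedding $T\to\C$ that preserves or reverses the circular order of the legs at the branch point extends to a homeomorphism of $\C$.}

\begin{lemma}\label{approx}
The map $f:T\to\C$ is a uniform limit of restrictions of homeomorphisms of $\C$.
\end{lemma}

\begin{proof}
We open the tour into a star-shaped polygon, and let the legs spiral inwards at different rates. Let $0<\varepsilon<1/(2m^3)$. Define $w_\varepsilon$ like $w$, but with $w_\varepsilon(k+\frac12)=\varepsilon(\zeta^k+\zeta^{k+1})$. As $m\ge3$, the argument of $w_\varepsilon$ increases strictly, by $2\pi$ in each period. So $(x,a)\mapsto a\,w_\varepsilon(x)$ is a homeomorphism from $(\R/m\Z)\times(0,\infty)$ onto $\C\setminus\{0\}$. Put
\[
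f_\varepsilon(z)=\bigl(r(z)-\varepsilon jh(z)\bigr)\,w_\varepsilon(h(z))
\qquad(z\in L_j).
\]
This is well defined and continuous because $h(0)=0$. The first factor is positive because $h\le2m^2$. Clearly $f_\varepsilon\to f$ uniformly as $\varepsilon\to0$.

To check injectivity, let $z\in L_j$ and $z'\in L_{j'}$ have the same image. Write $h,r$ and $h',r'$ for the values of the two functions at $z$ and $z'$. Then
\begin{equation}\label{same}
h\equiv h'\pmod m,\qquad r-\varepsilon jh=r'-\varepsilon j'h'.
\end{equation}
If $h<h'$, then $h'\ge m$, so $j'=n$ and $r'=1$. If $h=h'>0$ and $j<j'$, then $h'\le j+1\le j'$, so again $r'=1$. In both cases $r\ge r'$ and $jh<j'h'$, contradicting \eqref{same}. By symmetry, either $h=h'=0$, so that $z=z'=0$, or $(j,h,r)=(j',h',r')$. In the latter case $z=z'$, since $(h,r)$ is injective on each leg.

So $f_\varepsilon$ is an embedding. In the coordinates $(x,a)$, the image of $L_j$ leaves the point $(0,1)$ to the right along a segment of slope $-\varepsilon j$. The legs therefore keep their circular order up to reversal, and $f_\varepsilon$ extends to a homeomorphism of $\C$.
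\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(d)]
In the complete space of continuous maps $X\to\C$ with the uniform metric, let $F$ be the closure of the set of maps $H\circ\pi_k$, where $k\ge0$ and $H$ is a homeomorphism of $\C$. For each integer $s\ge1$, the set
\[
G_s=\{\varphi\in F:\varphi(y)\ne\varphi(y')\text{ whenever }d(y,y')\ge1/s\}
\]
is open in $F$, by compactness. It contains all the maps $H\circ\pi_k$ with $k$ sufficiently large. By Lemma~\ref{approx}, each $H\circ\pi_k=H\circ f\circ\pi_{k+1}$ is a uniform limit of maps $H'\circ\pi_{k+1}$ with $H'$ a homeomorphism of $\C$. Iterating this, we see that $G_s$ is dense in $F$. By Baire's theorem, some $\varphi$ lies in every $G_s$. It is injective, so it embeds the compact space $X$ in $\C$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{A consequence for other trees}

\begin{corollary}
For a tree $S$, the continuum $X$ is $S$-like if and only if $S$ has at least $n+1$ endpoints.
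\end{corollary}

\begin{proof}
A subtree of $S$ has no more endpoints than $S$, so necessity follows from (b). Conversely, let $S'$ be the subtree spanned by distinct endpoints $e_0,\dots,e_n$ of $S$, and let $p$ be another point of $S'$. Map $T$ onto $S'$ by sending $0$ to $p$ and each $L_j$ homeomorphically onto the arc from $p$ to $e_j$. Arrange that all but a very short initial segment of $L_j$ goes into a neighbourhood of $e_j$ that misses the other $n$ arcs. Such maps have arbitrarily small fibres. Pulling back fine covers of $S'$ under these maps, and then under the projections $\pi_k$, shows that $X$ is $S$-like.
\end{proof}

Question~1 of \cite{HM} asks for an indecomposable $T_2$-like plane arc continuum that is not $T_1$-like, whenever the tree $T_1$ is a monotone image of the tree $T_2$ but not conversely. The corollary supplies one whenever $T_1$ is nondegenerate and has fewer endpoints than $T_2$. It does not settle the case of equally many endpoints.

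\begin{thebibliography}{9}

\bibitem{AM} V.~W. Adkisson and S. MacLane, \emph{Extending maps of plane Peano continua}, Duke Math. J. \textbf{6} (1940), 216--228.

\bibitem{AC} R.~D. Anderson and G. Choquet, \emph{A plane continuum no two of whose nondegenerate subcontinua are homeomorphic: an application of inverse limits}, Proc. Amer. Math. Soc. \textbf{10} (1959), 347--353.

\bibitem{HM} L.~C. Hoehn and H.~A. Maldonado-Garcia, \emph{Combinatorial $n$-od covers of graphs}, arXiv:2506.11979 (2025).

\bibitem{I} W.~T. Ingram, \emph{An atriodic tree-like continuum with positive span}, Fund. Math. \textbf{77} (1972), 99--107.

\bibitem{K} C.~T. Kennaugh, \emph{Complexity of atriodic continua}, Ph.D. dissertation, Texas Tech University, 2009, arXiv:0905.1978.

\bibitem{L} W. Lewis, \emph{Indecomposable continua}, in: Open Problems in Topology II (E. Pearl, ed.), Elsevier, 2007.

\bibitem{M} P. Minc, \emph{An atriodic simple-$4$-od-like continuum which is not simple-triod-like}, Trans. Amer. Math. Soc. \textbf{338} (1993), 537--552.

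\end{thebibliography}

\end{document}
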